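\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\cost}{\mathrm{cost}}

\title{An $O(n^{4/3})$ Time Algorithm for the Planar Discrete 2-Center Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.3in}
\begin{abstract}
Given a set $P$ of $n$ points in the plane, the discrete 2-center problem asks for two congruent disks of minimum radius that are centered at points of $P$ and together cover $P$. We solve the problem in $O(n^{4/3})$ expected time, and deterministically in $O(n^{4/3}\log n)$ time. The decision version takes $O(n^{4/3})$ deterministic time. This removes all logarithmic factors from the $O(n^{4/3}\log^5 n)$ bound of Agarwal, Sharir, and Welzl [SoCG 1997], which had so far been lowered only to $O(n^{4/3}\log^3 n\,(\log\log n)^{1/3})$ expected time. We also give a reason for the exponent $4/3$: the problem is at least as hard as the variant of Hopcroft's problem that asks whether one of $n$ lines avoids all of $n$ points.
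\end{abstract}

{\em Keywords:} Discrete 2-center, unit disks, cuttings, $\Gamma$-algorithms, Hopcroft's problem

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points in the plane. For $p,q\in P$, let $\cost(p,q)=\max_{z\in P}\min\{|pz|,|qz|\}$, where $|pz|$ is the Euclidean distance. The {\em discrete 2-center problem} is to find a pair of minimum cost. We write $r^*$ for this cost.

\paragraph{Previous work.}
The problem is the first nontrivial case of discrete $k$-center clustering. A near-quadratic algorithm follows from the work of Hershberger and Suri~\cite{HS91}. Agarwal, Sharir, and Welzl~\cite{ASW98} broke the quadratic barrier with an $O(n^{4/3}\log^5 n)$ time algorithm. That bound stood for 25 years, until Wang~\cite{Wang23} equipped their algorithm with faster unit-disk range searching. He obtained $O(n^{4/3}\log^{10/3}n\,(\log\log n)^{O(1)})$ deterministic time and $O(n^{4/3}\log^3 n\,(\log\log n)^{1/3})$ expected time. To our knowledge these are the best bounds to date.

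The continuous version, in which the centers may lie anywhere, can be solved in $O(n\log n)$ time~\cite{COWX24}. Two questions therefore remain about the discrete version: whether the logarithmic factors are needed, and whether there is any obstacle to near-linear time.

\paragraph{Our result.}
We show that the logarithmic factors are not needed. Our algorithm runs in $O(n^{4/3})$ expected time (Theorem~\ref{thm:main}). Its decision procedure is deterministic and takes $O(n^{4/3})$ time (Theorem~\ref{thm:decision}), which gives a deterministic $O(n^{4/3}\log n)$ time algorithm as well (Corollary~\ref{cor:det}).

For the second question we exhibit an obstacle. Given $n$ points and $n$ lines, Hopcroft's problem asks whether some line contains a point. The {\em empty-line problem} asks whether some line contains no point. We know of no algorithm with exponent below $4/3$ for either problem, and we reduce the empty-line problem to the discrete 2-center problem in $O(n\log n)$ time (Theorem~\ref{thm:lower}). This evidence is conditional. We do not prove an unconditional $\Omega(n^{4/3})$ bound, and we have no reduction from Hopcroft's problem itself.

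Our starting point is Wang's recent algorithm for computing many faces in a line arrangement~\cite{Wang26faces}. It alternates between primal and dual hierarchical cuttings until the subproblems are tiny. It then charges the remaining binary searches to a potential, in the $\Gamma$-algorithm framework of Chan and Zheng~\cite{CZ24}. The algorithm of~\cite{ASW98} does not lend itself to this treatment. It forms, for every center $p$, the region of all positions of a second center that would cover the points missed by $p$. It then computes the union of these regions through adaptive range queries nested inside several binary searches.

We do not construct these regions. Instead we show that it is enough to tell, in essence, which centers lie in the same face of an arrangement of unit circles. There are three steps.
\begin{enumerate}
\item We encode each center by a binary string. In the only difficult case, two disks cover $P$ exactly when their strings satisfy two {\em lexicographic} inequalities, one read forward and one read backward. So it suffices to sort the strings.
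\item The difference of any two of the strings changes sign at most twice. Hence three weighted sums identify any substring, with no possibility of error.
\item A halving recursion in the style of Kirkpatrick and Reisch~\cite{KR84} sorts the strings using only these sums, and its cost decreases geometrically with the depth.
\end{enumerate}
The sums are computed in $O(n^{4/3})$ time by the scheme of~\cite{Wang26faces,CZ24}. That part of the paper is an adaptation, and the unweighted case is already in~\cite{Wang23}. The contribution here is the reduction above, together with the hardness result.

\paragraph{Related work.}
Sharir~\cite{Sharir97} gave the first near-linear algorithm for the continuous 2-center problem, and Eppstein~\cite{Epp97} simplified and improved it. We borrow from them the distinction between nearby and distant centers, and the angular ordering about a point common to both disks. Agarwal and Sharir~\cite{AS05} used orderings derived from the above/below relation between points and pseudo-lines in their duality transform, which is similar in spirit to our ordering of the strings. Chan, He, and Yu~\cite{CHY23} proved conditional lower bounds for the discrete 2-center problem in higher dimensions. The $\Gamma$-algorithm framework goes back to an idea of Fredman~\cite{Fredman76}. It has also been applied to higher-order Voronoi diagrams~\cite{CCZ24} and to distance selection~\cite{Wang26sel}.

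\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and tools. Section~\ref{sec:reduce} reduces the decision problem to sorting strings, and Section~\ref{sec:sort} reduces the sorting to weighted sums. Section~\ref{sec:sums} computes the sums. Section~\ref{sec:all} assembles the algorithm and ends with the hardness result.

\section{Preliminaries}
\label{sec:pre}

We use the real RAM, with square roots and with $O(\log n)$-bit integers that can serve as array indices. The coordinates of a point $p$ are $x(p)$ and $y(p)$. We assume that $P$ consists of $n\ge3$ distinct points, so the cost of every pair is a positive distance between two points of $P$. Define $f(p)=\min_{q\in P}\cost(p,q)$.

The {\em decision problem} is to report, for a given $r>0$, all points $p\in P$ with $f(p)<r$. After scaling we have $r=1$. Let $D(c)$ denote the {\em open} unit disk centered at $c$. An ordered pair $(p,q)$ of points of $P$ is a {\em covering pair} if $P\subseteq D(p)\cup D(q)$. A point is {\em good} if it is the first point of a covering pair. Thus the decision problem asks for all good points.

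\begin{lemma}\label{lem:prefix}
Given a sequence of at most $n$ points, we can find in $O(n\log^2 n)$ time, for all $c\in P$, the length of the longest prefix of the sequence that is contained in $D(c)$.
\end{lemma}
\begin{proof}
Build a balanced binary tree on the sequence. At each node, store the farthest-point Voronoi diagram of its points, preprocessed for point location~\cite{BCKO08,Kirk83}. This takes $O(n\log^2 n)$ time. We can now test in $O(\log n)$ time whether all points of a node lie in $D(c)$. One descent in the tree finds the first point outside $D(c)$, if there is one.
\end{proof}

We will also use the following {\em dominance step}. Given $O(n)$ red and blue pairs of numbers, we can find in $O(n\log n)$ time all red pairs $(i,j)$ for which some blue pair $(i',j')$ has $i\le i'$ and $j\le j'$. It suffices to sort by the first number and keep a running maximum of the second.

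\paragraph{Cuttings.}
A {\em pseudo-trapezoid} for a set of circles is a closed, possibly unbounded, region whose top and bottom lie on the circles and whose two other sides are vertical. Any of the four sides may be absent. A circle {\em crosses} a cell if it meets the interior of the cell. The circles that cross a cell form its {\em conflict list}. We use Chazelle's hierarchical cuttings~\cite{Chazelle93}, in the version for circular arcs given by Wang~\cite{Wang23}, applied to the upper and lower semicircles.

\begin{lemma}[\cite{Chazelle93,Wang23}]\label{lem:cutting}
Given $m$ unit circles and $1\le r\le m$, we can compute in $O(mr)$ time a tree of pseudo-trapezoids, with their conflict lists, such that the following hold. The root is the plane. Each internal cell is subdivided into its $O(1)$ children. The tree has $O(r^2)$ cells and height $O(1+\log r)$. The conflict lists have total size $O(mr)$, and each leaf is crossed by at most $m/r$ circles.
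\end{lemma}

We call this tree a {\em hierarchical $(1/r)$-cutting}. The children of a cell come from the vertical decomposition of some of the circles inside that cell. Consequently, every vertical side of a cell has the $x$-coordinate of an intersection of two circles, or of a leftmost or rightmost point of a circle. So each cell is determined by at most six circles and $O(1)$ further bits. We call this description the {\em name} of the cell.

\section{Reducing the decision problem to sorting strings}
\label{sec:reduce}

Call a pair $(p,q)$ {\em rightward} if $x(q)-x(p)\ge|y(q)-y(p)|$. In that case $x(q)-x(p)\ge|pq|/\sqrt2$. Every ordered pair becomes rightward after a rotation by a multiple of $90^\circ$. We describe a procedure that marks only good points, and that marks the first point of every rightward covering pair. Running it for the four rotations solves the decision problem.

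A pair is {\em near} if $|pq|\le3/2$ and {\em far} otherwise. Throughout, $p_0$ is a fixed point of $P$.

\subsection{Near pairs}

Let $G$ be the set of the $O(1)$ points of the grid $p_0+\frac1{20}\mathbb{Z}^2$ within distance $2$ of $p_0$. Fix $o\in G$, and give each point of $P$ its polar angle about $o$, taken in $(0,2\pi]$. If $o\in P$, give it the angle $\pi$. Let $P^+$ list the points with angle in $(0,\pi]$ by decreasing angle, and let $P^-$ list the others by increasing angle.

For $c\in P$, let $\pre^+(c)$ and $\suf^+(c)$ be the lengths of the longest prefix and the longest suffix of $P^+$ contained in $D(c)$. Define $\pre^-(c)$ and $\suf^-(c)$ in the same way for $P^-$. Clearly, $(p,q)$ is a covering pair if
\begin{equation}\label{eq:near}
\pre^+(p)+\suf^+(q)\ge|P^+|\quad\text{and}\quad\pre^-(p)+\suf^-(q)\ge|P^-|.
\end{equation}

\begin{lemma}\label{lem:near}
Every near rightward covering pair satisfies \eqref{eq:near} for some $o\in G$.
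\end{lemma}
\begin{proof}
The claim is trivial if $p=q$, so assume $p\ne q$. Let $\mu$ be the midpoint of $pq$. Since $p_0$ is covered, $|p_0\mu|<7/4$, and so some $o\in G$ has $|o\mu|\le1/20$. Then $|op|,|oq|\le4/5$. For $c\in\{p,q\}$, let $\rho_c(\theta)$ be the distance from $o$ to the boundary of $D(c)$ in direction $\theta$. We have $\rho_c(\theta)\ge1/5$.

Let $z=o+(\rho_p(0),0)$, and let $u$ be the unit vector from $p$ toward $q$. As the pair is rightward,
\[
\langle z-\mu,u\rangle\ge\frac1{5\sqrt2}-\frac1{20}>0.
\]
Hence $|qz|<|pz|=1$, which means that $\rho_q(0)>\rho_p(0)$. Symmetrically, $\rho_p(\pi)>\rho_q(\pi)$.

The two circles meet in exactly two points, so the continuous function $\rho_p-\rho_q$ has exactly two zeros. They must be some $\theta_1\in(0,\pi)$ and $\theta_2\in(\pi,2\pi)$. The function is nonnegative on $[\theta_1,\theta_2]$ and negative elsewhere. Since every point of $P$ is covered, those with angle in $[\theta_1,\theta_2]$ lie in $D(p)$, and the others lie in $D(q)$. The former points form a prefix of $P^+$ and a prefix of $P^-$. This gives \eqref{eq:near}.
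\end{proof}

For each $o\in G$, we compute all prefix and suffix lengths by Lemma~\ref{lem:prefix}. A dominance step then marks all $p$ that satisfy \eqref{eq:near} with some $q$. Near pairs are thus handled in $O(n\log^2 n)$ time.

\subsection{Far pairs}

Let $\Delta=\max_{z\in P}|p_0z|$, and let $X=\{x(p_0)+i\Delta/60 : i=-60,\ldots,60\}$. For $\lambda_1,\lambda_2\in X$, define
\begin{align*}
C_L&=\{p\in P : x(p)<\lambda_1,\text{ and $D(p)$ contains all $z\in P$ with }x(z)<\lambda_1\},\\
C_R&=\{q\in P : x(q)>\lambda_2,\text{ and $D(q)$ contains all $z\in P$ with }x(z)>\lambda_2\}.
\end{align*}
Both sets can be found by Lemma~\ref{lem:prefix}.

\begin{lemma}\label{lem:slab}
Every far rightward covering pair belongs to $C_L\times C_R$ for some $\lambda_1,\lambda_2\in X$.
\end{lemma}
\begin{proof}
Let $\delta=|pq|>3/2$. Then $\Delta\le\delta+2<7\delta/3$, and
\[
x(q)-x(p)-1>\frac{\delta}{\sqrt2}-\frac{2\delta}3>\frac{\delta}{25}>\frac{\Delta}{60}.
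\]
Thus $X$ has an element $\lambda_1$ in $(x(p),x(q)-1)$ and an element $\lambda_2$ in $(x(p)+1,x(q))$. A point $z\in P$ with $x(z)<\lambda_1$ is outside $D(q)$, so it is in $D(p)$. Hence $p\in C_L$. Likewise $q\in C_R$.
\end{proof}

We try all $O(1)$ choices of $\lambda_1$ and $\lambda_2$. Fix one. Let $z_1,\ldots,z_N$ be the points of $P$ in the slab $\lambda_1\le x\le\lambda_2$, listed by nonincreasing $y$-coordinate. A pair of $C_L\times C_R$ is a covering pair if and only if it covers these points. If $N=0$, every such pair qualifies. So assume $N\ge1$, which implies that $C_L$ and $C_R$ are disjoint.

Give each $c\in C=C_L\cup C_R$ a string $\chi_c\in\{0,1\}^N$ as follows:
\[
\text{for }p\in C_L,\quad\chi_p(i)=1\iff z_i\notin D(p);\qquad\quad
\text{for }q\in C_R,\quad\chi_q(i)=1\iff z_i\in D(q).
\]
The strings are never written down. For $p\in C_L$ and $q\in C_R$, the difference $\chi_p-\chi_q$ equals $+1$ at the points in neither disk, $-1$ at the points in both disks, and $0$ elsewhere. In particular, $(p,q)$ is a covering pair if and only if $\chi_p-\chi_q$ has no entry $+1$.

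The next lemma contains all the geometry we need. Sign changes are counted after deleting the zero entries.

\begin{lemma}\label{lem:signs}
\begin{enumerate}
\item[(a)] For $p\in C_L$ and $q\in C_R$, the sequence $\chi_p-\chi_q$ has no subsequence $-1,+1,-1$.
\item[(b)] For any $c,c'\in C$, the sequence $\chi_c-\chi_{c'}$ has at most two sign changes.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $i<j<k$ with $z_i,z_k\in D(p)\cap D(q)$. The segment $z_iz_k$ contains a point $v$ with $y(v)=y(z_j)$. By convexity, $v$ lies in both disks. If $x(z_j)\le x(v)$, then $x(p)<x(z_j)\le x(v)$, so $|pz_j|\le|pv|<1$. Otherwise $x(v)<x(z_j)<x(q)$, so $|qz_j|<1$. In both cases the $j$-th entry is not $+1$.

(b) If one center is in $C_L$ and the other is in $C_R$, the claim follows from (a). By symmetry it remains to treat $c,c'\in C_L$ with $y(c)\ge y(c')$. Let $u\in D(c)\setminus D(c')$ and $v\in D(c')\setminus D(c)$ be points of the slab. We show that $y(u)>y(v)$, so that there is at most one sign change.

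Suppose that $y(u)\le y(v)$, and put
\[
t_1=y(u)-y(c),\quad t_2=y(u)-y(c'),\quad t_3=y(v)-y(c),\quad t_4=y(v)-y(c').
\]
Then $t_1,t_4\in(-1,1)$, both $t_2$ and $t_3$ lie in $[t_1,t_4]$, and $t_2+t_3=t_1+t_4$. The function $h(t)=\sqrt{1-t^2}$ is concave, so $h(t_2)+h(t_3)\ge h(t_1)+h(t_4)$. On the other hand, $u$ and $v$ lie to the right of both centers, and therefore
\[
x(c')+h(t_2)\le x(u)<x(c)+h(t_1),\qquad x(c)+h(t_3)\le x(v)<x(c')+h(t_4).
\]
Adding these gives $h(t_2)+h(t_3)<h(t_1)+h(t_4)$, a contradiction.
\end{proof}

Let $\phi(c)$ be the rank of $\chi_c$ in the lexicographic order of the strings of $C$, with equal strings receiving equal ranks. Let $\psi(c)$ be the corresponding rank when all strings are read backward.

\begin{lemma}\label{lem:lex}
A pair $(p,q)\in C_L\times C_R$ is a covering pair if and only if $\phi(p)\le\phi(q)$ and $\psi(p)\le\psi(q)$.
\end{lemma}
\begin{proof}
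If $\chi_p-\chi_q$ has no entry $+1$, both inequalities hold. Conversely, suppose that both hold and that some entry is $+1$. By the first inequality, the first nonzero entry is $-1$. By the second, the last nonzero entry is $-1$. This contradicts Lemma~\ref{lem:signs}(a).
\end{proof}

Once $\phi$ and $\psi$ are known, one dominance step marks all points of $C_L$ that have a partner in $C_R$. It remains to compute the two rankings.

\section{Sorting the strings}
\label{sec:sort}

We compute $\phi$; the computation of $\psi$ is symmetric. We use the following result, which is proved in Section~\ref{sec:sums}.

\begin{lemma}\label{lem:sums}
Let $A$ and $B$ be sets of at most $k\le n$ points each, and let each $z\in B$ have an integer weight $w(z)$ of $O(\log n)$ bits. The sums $\sum_{z\in B\cap D(a)}w(z)$ for all $a\in A$ can be computed in $O(k^{4/3})$ deterministic time.
\end{lemma}

\subsection{Testing substrings for equality}

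For an interval $I$ of indices and a center $c\in C$, define the {\em fingerprint}
\[
F_I(c)=\Bigl(\ \sum_{i\in I}\chi_c(i),\ \ \sum_{i\in I}i\,\chi_c(i),\ \ \sum_{i\in I}i^2\chi_c(i)\ \Bigr).
\]

\begin{lemma}\label{lem:finger}
Two strings $\chi_c$ and $\chi_{c'}$ agree on $I$ if and only if $F_I(c)=F_I(c')$. The fingerprints on $I$ of any $m$ centers can be computed in $O((m+|I|)\,|I|^{1/3})$ time.
\end{lemma}
\begin{proof}
Strings that agree on $I$ have equal fingerprints. Suppose now that $d=\chi_c-\chi_{c'}$ is not identically zero on $I$. By Lemma~\ref{lem:signs}(b), it has at most two sign changes there. Placing a half-integer root at each sign change, we get a polynomial $g$ of degree at most $2$ with $g(i)d(i)>0$ whenever $i\in I$ and $d(i)\ne0$. Thus $\sum_{i\in I}g(i)d(i)>0$. This sum is a linear combination of the three entries of $F_I(c)-F_I(c')$, so the fingerprints differ.

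To compute the fingerprints, split the centers into $\lceil m/|I|\rceil$ sets of size at most $|I|$. Apply Lemma~\ref{lem:sums} to each set with $B=\{z_i:i\in I\}$, once for each of the weights $1$, $i$, and $i^2$. For a center of $C_R$ this gives the fingerprint. For a center of $C_L$, subtract each sum from the total weight.
\end{proof}

\subsection{The halving recursion}

\begin{lemma}\label{lem:sort}
The ranks $\phi(c)$ of all $c\in C$ can be computed in $O(n^{4/3})$ time.
\end{lemma}
\begin{proof}
First compute all fingerprints on $\{1,\ldots,N\}$, and keep one center for each distinct string. The discarded centers will inherit their ranks.

A {\em subproblem} consists of an interval $I$ and a collection of {\em groups}. Each group is a set of at least two centers whose strings are pairwise different on $I$. The task is to sort each group by the lexicographic order on $I$. Initially $I=\{1,\ldots,N\}$ and all kept centers form one group. (If only one center is kept, there is nothing to do.)

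If $|I|=1$, each group has two members, and we order them by evaluating their bits. Otherwise, split $I$ into a first half $I_1$ and a second half $I_2$, and compute $F_{I_1}$ for all members of all groups. By sorting the fingerprints, partition each group $H$ into classes $H_1,\ldots,H_t$ of strings that agree on $I_1$. We create two subproblems.
\begin{itemize}
\item The subproblem on $I_1$ receives from $H$ one group, made of one representative of each class, provided that $t\ge2$.
\item The subproblem on $I_2$ receives each class $H_j$ with $|H_j|\ge2$ as a group.
\end{itemize}
These are valid groups. The representatives differ on $I_1$, and the members of a class differ on $I$ but not on $I_1$. After solving both subproblems, we list the classes of $H$ in the order of their representatives, each class in its own sorted order. This sorts $H$ in $O(|H|)$ further time.

For the analysis, call $|H|-1$ the {\em excess} of $H$. The groups created from $H$ have total excess
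\[
(t-1)+\sum_{j=1}^t(|H_j|-1)=|H|-1.
\]
So the total excess at any depth of the recursion is less than $n$. The size of a group is at most twice its excess, and thus the groups at one depth have total size less than $2n$. The intervals at depth $j$ are disjoint and have length at most $\lceil N/2^j\rceil$. By Lemma~\ref{lem:finger}, the time spent at depth $j$ is
\[
O\bigl(n\lceil N/2^j\rceil^{1/3}+n\log n\bigr).
\]
The sum over $j=0,\ldots,\lceil\log_2N\rceil$ is $O(nN^{1/3}+n\log^2n)=O(n^{4/3})$.
\end{proof}

\section{Computing the weighted sums}
\label{sec:sums}

This section proves Lemma~\ref{lem:sums}, following the plan of Wang~\cite{Wang26faces} and Chan and Zheng~\cite{CZ24}. Let $T(m,k)$ be the time needed when $|A|\le m$ and $|B|\le k$. We pad the sets with dummy points of weight zero when convenient, and we omit roundings.

The sums depend only on which pairs of $A\times B$ are at distance less than $1$. This does not change if we enlarge the input by an infinitesimal factor and then apply a still smaller symbolic perturbation~\cite{EM90}. So we may assume general position, with no pair at distance exactly $1$.

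\subsection{The primal step and the dual step}

\paragraph{The primal step.}
Compute a hierarchical $(1/r)$-cutting for the unit circles centered at the points of $A$. Pass each point of $B$ down to a leaf containing it, and record the total weight that passes through each cell.

Now consider each non-root cell $\sigma$ and each $a\in A$ whose circle crosses the parent of $\sigma$ but not $\sigma$. If the interior of $\sigma$ lies in $D(a)$, add the weight of $\sigma$ to the sum for $a$. A pair $(a,z)$ is thereby accounted for at the first cell on the path of $z$ that the circle of $a$ does not cross. The pairs left over are those for which the circle crosses the leaf of $z$.

Split the points in each leaf into sets of size at most $k/r^2$, which gives $O(r^2)$ sets in all. Each set, together with the conflict list of its leaf, is a smaller instance. For $2\le r\le m$ we get
\begin{equation}\label{eq:primal}
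T(m,k)=O(mr+k\log r)+O(r^2)\cdot T(m/r,k/r^2).
\end{equation}

\paragraph{The dual step.}
We have $z\in D(a)$ if and only if $a\in D(z)$. Compute a hierarchical $(1/r)$-cutting for the unit circles centered at the points of $B$. For each cell $\sigma$, let $\omega(\sigma)$ be the total weight of the points $z\in B$ for which $D(z)$ contains the interior of $\sigma$. We obtain $\omega(\sigma)$ from the value at its parent by scanning the conflict list of the parent. All these values take $O(kr)$ time.

For each $a\in A$, locate a leaf $\sigma$ containing $a$. The sum for $a$ is $\omega(\sigma)$ plus the contribution of the conflict list of $\sigma$. Splitting the points in each leaf as before, we get, for $2\le r\le k$,
\begin{equation}\label{eq:dual}
T(m,k)=O(kr+m\log r)+O(r^2)\cdot T(m/r^2,k/r).
\end{equation}
The term $m\log r$ comes only from the point locations.

\paragraph{Combining the steps.}
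Applying \eqref{eq:primal} and then \eqref{eq:dual} with the same $r$ gives
\[
T(k,k)=O(kr\log r)+O(r^4)\cdot T(k/r^3,k/r^3).
\]
With $r=k^{1/3}/\log k$, the first term is $O(k^{4/3})$ and the new instances have size $\log^3k$. We do this three times and obtain
\begin{equation}\label{eq:tiny}
T(k,k)=O(k^{4/3})+O\bigl((k/b)^{4/3}\bigr)\cdot T(b,b),\qquad b=\Theta\bigl((\log\log\log k)^3\bigr).
\end{equation}
Instances with $k$ below a suitable constant are solved by brute force.

\subsection{Solving the subproblems $T(b,b)$}

\begin{lemma}\label{lem:tiny}
After $O(k)$ preprocessing time, each instance of size $b$ can be solved in $O(b^{4/3})$ time.
\end{lemma}
\begin{proof}
Apply the primal step with $r=b^{1/3}$. In $O(b^{4/3})$ time it leaves $O(b^{2/3})$ instances $(A',B')$ with $|A'|\le b^{2/3}$ and $|B'|\le b^{1/3}$. To each of them apply the dual step with $r=|B'|$. Every leaf is then crossed by at most one circle, so a point of $A'$ needs only $O(1)$ time once its leaf is known. Apart from the point locations of the dual steps, the total time is $O(b^{4/3})$. There are $O(b^{4/3})$ such point locations, and we show how to perform them in $O(1)$ amortized time each. The argument is that of the search lemma of~\cite{CZ24}.

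\medskip\noindent{\em Patterns.}
The coordinates of the instance of size $b$ form a vector in $\mathbb{R}^{4b}$. The circles around the points of $B$ give $O(b^6)$ possible cell names. For $a\in A$ and a name $\nu$, let $\gamma(a,\nu)$ be the statement that $\nu$ describes a cell and this cell contains $a$. This is a semialgebraic condition of constant complexity on $O(1)$ coordinates.

The {\em pattern} of a vector is the list of truth values of all $O(b^7)$ statements. Let $\Pi_0$ be the set of patterns of all vectors of $\mathbb{R}^{4b}$. The standard bound on the number of sign conditions gives $|\Pi_0|=2^{O(b\log b)}$, and $\Pi_0$ can be listed in $2^{2^{O(b)}}$ time by cylindrical algebraic decomposition~\cite{BPR06}.

\medskip\noindent{\em Point location.}
We maintain a set $\Pi\subseteq\Pi_0$ that contains the pattern of the actual instance. It starts as $\Pi_0$ and is shared by all point locations of this instance.

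Suppose we must locate $a$ in a hierarchical cutting. Call a cell {\em popular} if more than half of the patterns in $\Pi$ say that it contains $a$. The root is popular, so some popular cell $\sigma$ has no popular child. We test whether $a\in\sigma$.
\begin{itemize}
\item If $a\in\sigma$ and $\sigma$ is a leaf, we are done.
\item If $a\notin\sigma$, we delete from $\Pi$ the patterns that say $a\in\sigma$, and start again.
\item Otherwise, we find a child $\sigma'$ of $\sigma$ containing $a$. We delete from $\Pi$ the patterns that say $a\notin\sigma'$, and start again.
\end{itemize}
A round makes $O(1)$ geometric tests and never deletes the actual pattern. In the last two cases it deletes at least half of $\Pi$, so the potential $\Phi=\log_2|\Pi|$ drops by at least $1$. As $0\le\Phi=O(b\log b)$, all point locations together take $O(b^{4/3}+b\log b)=O(b^{4/3})$ rounds.

\medskip\noindent{\em Implementation.}
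By the choice of $b$, we have $2^{O(b\log b)}=o(\log k)$. Hence $\Pi$ fits in one word as a bit vector. A cutting for a set $B'$, given by its tree and the names of its cells, takes $O(b^{2/3}\log b)$ bits. We pack it into one word, in $O(b^{2/3})$ time, when it is constructed.

In the preprocessing we list $\Pi_0$ and build two tables. The first gives a choice of $\sigma$ for every set $\Pi$, every index of a point $a$, and every encoded tree. The second gives the new set $\Pi$ for every old set, every statement, and every truth value. The tables have $k^{o(1)}$ entries, each computable in $k^{o(1)}$ time without looking at any coordinates. With them, a round takes $O(1)$ time.
\end{proof}

Substituting Lemma~\ref{lem:tiny} into \eqref{eq:tiny} yields $T(k,k)=O(k^{4/3})$. This proves Lemma~\ref{lem:sums}.

\section{Putting it all together}
\label{sec:all}

For each of the four rotations, Section~\ref{sec:reduce} takes $O(n\log^2n)$ time in addition to computing $O(1)$ rankings. By Lemma~\ref{lem:sort}, each ranking takes $O(n^{4/3})$ time. We therefore have the following.

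\begin{theorem}\label{thm:decision}
Given a set $P$ of $n$ points in the plane and $r>0$, all points $p\in P$ with $f(p)<r$ can be reported in $O(n^{4/3})$ deterministic time.
\end{theorem}

\subsection{The optimization problem}

The decision procedure reports all good points rather than just one. This allows a standard sampling argument (compare~\cite{Chan99}) to find $r^*$ with a constant expected number of calls.

\begin{lemma}\label{lem:eval}
For a given $p\in P$, we can compute $f(p)$ and a point $q$ attaining it in $O(n\log^2n)$ time.
\end{lemma}
\begin{proof}
List $P$ as $v_1,\ldots,v_n$ by nonincreasing distance $d_i=|pv_i|$, and put $d_{n+1}=0$. Let $g(t)=\min_{q\in P}\max_{i\le t}|qv_i|$, with $g(0)=0$. A disk centered at $p$ misses a prefix of the list, so
\[
f(p)=\min_{0\le t\le n}\max\{g(t),d_{t+1}\}.
\]
Since $g(t)$ is nondecreasing and $d_{t+1}$ is nonincreasing, a binary search finds the minimum with $O(\log n)$ evaluations of $g$. Each evaluation takes $O(n\log n)$ time, by locating all points of $P$ in the farthest-point Voronoi diagram of $v_1,\ldots,v_t$.
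\end{proof}

\begin{theorem}\label{thm:main}
The discrete 2-center problem for $n$ points in the plane can be solved in $O(n^{4/3})$ expected time.
\end{theorem}
\begin{proof}
Start with $S=P$, and repeat the following round until $S$ is empty. Draw a uniformly random subset of $S$ of size $t=\min\{|S|,\lceil n^{1/4}\rceil\}$. Evaluate $f$ on it by Lemma~\ref{lem:eval}, let $r$ be the smallest value found, and remember a pair of cost $r$. Then replace $S$ by $\{p\in P:f(p)<r\}$, using Theorem~\ref{thm:decision}. When $S$ becomes empty, we have $r=r^*$.

A round takes $O(n^{5/4}\log^2n+n^{4/3})=O(n^{4/3})$ time. The new set $S$ is a subset of the old one. If the old set is sorted by $f$, every member of the new set precedes the first sampled point. The expected size of the new set is thus at most $(|S|-t)/(t+1)\le|S|/n^{1/4}$. Hence $S$ is nonempty after $j$ rounds with probability at most $n^{1-j/4}$, and the expected number of rounds is $O(1)$.
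\end{proof}

\begin{corollary}\label{cor:det}
The discrete 2-center problem for $n$ points in the plane can be solved in $O(n^{4/3}\log n)$ deterministic time.
\end{corollary}
\begin{proof}
Let $\delta_1\le\delta_2\le\cdots$ be the $\binom n2$ distances between points of $P$. For any given $t$, the value $\delta_t$ can be computed in $O(n^{4/3})$ deterministic time~\cite{Wang26sel}. Theorem~\ref{thm:decision} tells whether $r^*\ge\delta_t$. A binary search finds the largest such $t$, and then $r^*=\delta_t$. Every point $p$ reported for the radius $\delta_{t+1}$ has $f(p)=r^*$. (If $t=\binom n2$, every point of $P$ has.) Lemma~\ref{lem:eval} supplies the second center.
\end{proof}

\subsection{The conditional lower bound}

We consider instances of the empty-line problem with $n$ integer points and $n$ lines $\ell_i: x=\alpha_iy+\beta_i$, where $\alpha_i$ and $\beta_i$ are integers. The idea is to replace each line by two huge disks, one on each side, with a narrow gap between them.

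\begin{theorem}\label{thm:lower}
Given such an instance, we can construct in $O(n\log n)$ time a set $P$ of $O(n)$ points and a number $\rho$ such that $r^*\le\rho$ if and only if some line contains none of the given points. Hence, for $c>1$, an $O(n^c)$ time algorithm for the discrete 2-center problem yields an $O(n^c)$ time algorithm for the empty-line problem.
\end{theorem}
\begin{proof}
Let $U\ge1$ bound the absolute values of all input numbers. Put $E=nU$, $\Lambda=50EU$, and $M=8EU+6E$.

\medskip\noindent{\em Separating the slopes.}
Map each given point $(x,y)$ to $(4Ex,\Lambda y)$. For $i=1,\ldots,n$, define
\[
a_i=(4E\alpha_i+i)/\Lambda,\qquad g_i(z)=x(z)-a_i\,y(z)-4E\beta_i.
\]
Then $|a_i|\le1/10$, and the $a_i$ differ pairwise by at least $1/\Lambda$. At the image of $(x,y)$, the value of $g_i$ is $4E(x-\alpha_iy-\beta_i)-iy$. Thus $|g_i|\le E$ there if the point lies on $\ell_i$, and $|g_i|\ge3E$ otherwise.

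\medskip\noindent{\em Guards.}
The lines $g_i=0$ meet the horizontal line $y=\Lambda M$ in the order of increasing $a_i$, and they meet $y=-\Lambda M$ in the reverse order. On both horizontal lines, consecutive intersections are at least $M-8EU=6E$ apart. Put a {\em guard} point midway between every two consecutive intersections, and one at distance $3E$ beyond each extreme intersection. The guards have three properties:
\begin{itemize}
\item every guard has $|g_i|\ge3E$ for all $i$;
\item for each $i$, some guard has $g_i>0$ and some guard has $g_i<0$;
\item for all $i\ne j$, some guard has $g_i>0$ and $g_j<0$.
\end{itemize}
Let $Z$ consist of the guards and the images of the given points.

\medskip\noindent{\em Centers.}
Let $e_i^\pm=(4E\beta_i\pm2E,0)$ and $\nu_i=(1,-a_i)/\sqrt{1+a_i^2}$. Let $K\ge1$ bound the norms of all $e_i^\pm$ and all points of $Z$, and put $\rho=10K^2$. Define
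\[
p_i=e_i^--\rho\nu_i,\qquad q_i=e_i^++\rho\nu_i,\qquad u^\pm=(\pm3\rho/2,0).
\]
The set $P$ consists of $Z$, all $p_i$ and $q_i$, and $u^\pm$. The construction takes $O(n\log n)$ time. Say that one point {\em covers} another if their distance is at most $\rho$. For $z\in Z$,
\[
|zp_i|^2-\rho^2=|ze_i^-|^2+2\rho\,\frac{g_i(z)+2E}{\sqrt{1+a_i^2}}.
\]
The first term on the right is at most $4K^2<\rho$. The second exceeds $\rho$ in absolute value, because $|g_i(z)+2E|\ge E\ge1$. Therefore $p_i$ covers $z$ if and only if $g_i(z)\le-3E$. Symmetrically, $q_i$ covers $z$ if and only if $g_i(z)\ge3E$.

\medskip\noindent{\em Correctness.}
The set $Z$ lies within $\rho/10$ of the origin. Every $p_i$ lies within $\rho/5$ of $(-\rho,0)$, and every $q_i$ within $\rho/5$ of $(\rho,0)$. Hence each $p_i$ covers $u^-$ and all $p_j$, and each $q_i$ covers $u^+$ and all $q_j$. If $\ell_i$ contains none of the given points, then $p_i$ and $q_i$ also cover $Z$, and so $r^*\le\rho$.

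Conversely, suppose that two points of $P$ cover $P$. To cover $u^-$, one of them must be $u^-$ or some $p_i$. To cover $u^+$, the other must be $u^+$ or some $q_j$. The points $u^\pm$ cover nothing in $Z$, and no single $p_i$ or $q_j$ covers all guards. So the two centers are $p_i$ and $q_j$ for some $i$ and $j$. The third property of the guards forces $i=j$. Then $|g_i|\ge3E$ on all of $Z$, which means that $\ell_i$ contains none of the given points.
\end{proof}

\end{document}
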